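# Exact long-range cross-correlations and intermittency in the Standard Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-range cross-correlations between non-interacting Standard Map particles have been observed numerically for $0.6<k\le1.2$ and attributed to intermittency with a divergent mean laminar length. We prove that such correlations occur, and compute them, in the limit of small non-linearity $k$. Over an unboundedly growing range of times, the laminar lengths follow a power law with exponent $3/2$ and the cross-correlation function follows an explicit logarithmic law without adjustable parameters. For every $k>0$ we then prove the link between intermittency and cross-correlations, without assuming independent laminar phases. For particles started at the beginning of a laminar phase, a decay $m^{-\gamma}$ of the cross-correlations with the delay $m$, where $1<\gamma<2$, forces the laminar survival probability to decay at least as fast. The sum of the cross-correlations obeys an exact rule. The mean laminar length is finite for every $k$, so its divergence cannot be the origin of the effect.

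## I. Introduction

Chaotic orbits of area-preserving maps alternate between irregular motion and long, almost regular episodes. In the Standard Map (SM) [1] and related systems, the durations of these episodes are broadly distributed and govern the decay of auto-correlations [2,3]. Simulations give survival probabilities that decay algebraically, with exponents of about $1.5$ to $1.6$ [3,4].

Intermittency also affects pairs of independent trajectories. Diakonos, Karlis and Schmelcher [5] found long-range cross-correlations in maps of Pomeau–Manneville type. They described them by a renewal model and proposed a divergent mean laminar length as a sufficient condition. Datseris, Diakonos and Schmelcher [6] found the effect numerically in the SM, around the transition to global chaos at $k_c\approx0.97$. They reported a logarithmic decay for $k<k_c$ and a power law above $k_c$. From a fit $\lambda^{-1.85}$ to the laminar length distribution they inferred a divergent mean. To our knowledge, neither the effect nor its relation to intermittency has been derived from the SM equations.

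Here we supply both derivations. Theorem 1 gives the laminar statistics and the correlation functions as $k\to0$. It shows in particular that the effect does not require proximity to $k_c$. Theorem 2 holds for all $k$, including the range of [6], and shows that a heavy laminar tail with finite mean already forces long-range cross-correlations.

Several ingredients are known. The random-phase picture of the separatrix layer, with its $n^{-1/2}$ survival law, is a heuristic of Chirikov and Shepelyansky [1,3]. Separatrix maps are reviewed in [7]. Our construction follows Fontich and Simó [8] and uses Gelfreich's splitting theorem [9]. We justify random phases by cutting expanded curves, as was done for the SM at large $k$ in [10]. The relation between the auto-correlation of a two-state signal and its mean after a switch goes back to McFadden [11].

Section II defines the observables. Section III treats small $k$, Section IV treats arbitrary $k$, and Section V discusses the scope of the results.

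## II. Model and correlation functions

Each particle evolves under the map $T$,
$$p_{n+1}=p_n+k\sin\theta_n,\qquad \theta_{n+1}=\theta_n+p_{n+1},\tag{1}$$
with both variables in $[0,2\pi)$. This map preserves area, written $|\cdot|$, and commutes with the inversion $(\theta,p)\mapsto(-\theta,-p)$.

For an observable $Q$, trajectories $i,j$ of length $N$, and $L=N-m$, put
$$C_{ij}(m)=\frac1L\sum_{n=0}^{L-1}Q_i(n)Q_j(n+m)-\frac1{L^2}\sum_{n=0}^{L-1}Q_i(n)\sum_{n=0}^{L-1}Q_j(n+m).\tag{2}$$
Brackets denote the average over independent initial conditions from a given ensemble. The localized finite-time cross- and auto-correlation functions defined in [6] are $LC_Q=\langle C_{12}\rangle$ and $LA_Q=\langle C_{11}\rangle$. We do not normalize them by standard deviations.

Independence makes the cross-correlation factorize, as noted in [5]. With the mean signal $\mu_n=\langle Q(n)\rangle$,
$$LC_Q(m)=\frac1L\sum_{n=0}^{L-1}\mu_n\mu_{n+m}-\frac1{L^2}\sum_{n=0}^{L-1}\mu_n\sum_{n=0}^{L-1}\mu_{n+m}.\tag{3}$$
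This expression is unchanged when a constant is added to $\mu$.

Let $\sigma=+1$ for $0<p<\pi$ and $\sigma=-1$ for $\pi<p<2\pi$. These are the "down" and "up" states of [6]. A laminar phase is a maximal run of constant $\sigma$.

## III. Correlations in the chaotic layer at small non-linearity

Write $k=4\sinh^2(h/2)$, so that $h\simeq\sqrt k$ and the saddle $(0,0)$ has multipliers $e^{\pm h}$. As in [6], we use the uniform ensemble on a square with a corner at the saddle. The chaotic layer is exponentially thin, and we scale the cell accordingly:
$$\mathfrak C=[0,\delta]\times[0,\delta],\qquad \delta=h\,e^{-\pi^2/(2h)}.$$

An orbit from this cell makes successive loops along the upper or lower separatrix. These are the triangular units of [6]. Let $\sigma^{(j)}$ be the value of $\sigma$ on loop $j$, so that $\sigma^{(0)}=1$. Let $\lambda$ be the number of loops in the first laminar phase. We also use
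$$\Theta=\frac{\pi^2}{k},\qquad J=\frac N\Theta,\qquad \tau=\frac m\Theta,\qquad s=\frac mN,$$
$$u_n=4^{-n}\binom{2n}{n},\qquad w(\tau)=1-\operatorname{dist}(\tau,2\mathbb Z),\qquad R(t,t')=\arcsin\sqrt{\frac{\min(t,t')}{\max(t,t')}}.$$
Finally, let $S_j=\sin\xi_1+\dots+\sin\xi_j$, with independent uniform angles $\xi_i$. In this section $C$ denotes constants independent of $k$.

**Theorem 1.**

**(a)** *For small $k$ and $n\le k^{-1/5}$, the law of $(\sigma^{(j)})_{j\le n}$ is within total variation distance $Ck^{1/4}n^{5/4}$ of the law of $\big(\prod_{l=1}^{j}\operatorname{sgn}S_l\big)_{j\le n}$. In particular,*
$$\operatorname{Prob}(\lambda>n)=u_n+O(k^{1/4}n^{5/4}).\tag{4}$$

**(b)** *Let $k\to0$ and $\tau\to\infty$, with $J\le k^{-1/8}$ and $s<1$ bounded away from $1$. Then*
$$LC_p(m)=\frac{2\pi^3}{kN}\left[\frac{w(\tau)}{1-s}\ln\frac{1+\sqrt{1-s}}{\sqrt s}-\frac{1-\sqrt s}{(1-s)^{3/2}}+o(1)\right].\tag{5}$$

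**(c)** *If in addition $s$ tends to a positive limit, then*
$$LA_p(m)=\frac{2\pi w(\tau)}{1-s}\Big[\arccos\sqrt s-\sqrt{s(1-s)}\Big]-\frac{\pi}{(1-s)^2}\int_0^{1-s}\!\!\int_s^1R\,dt'\,dt+o(1),\tag{6}$$
*and $\langle C_{12}(m)^2\rangle$ stays bounded away from zero.*

For $1\ll n\le k^{-1/8}$, Eq. (4) gives $\operatorname{Prob}(\lambda>n)\simeq(\pi n)^{-1/2}$, the tail of a $\lambda^{-3/2}$ distribution. For $\Theta\ll m\ll N$, Eq. (5) becomes
$$LC_p(m)\simeq\frac{\pi^3}{kN}\Big[w(\tau)\ln\frac{4N}{m}-2\Big].\tag{7}$$
The decay is logarithmic, modulated by a triangular wave whose period is two loops.

### A. The return map

Lift $p$ to $(-\pi,\pi)$ and put $v=p/h$. On bounded complex domains $T=\mathrm{id}+hV+O(h^2)$, where $V(\theta,v)=(v,\sin\theta)$ is the pendulum vector field.

*Near the saddle.* There are odd, analytic, area-preserving coordinates $(a,b)$ in which
$$T(a,b)=\big(a\,e^{h\Omega(ab)},\;b\,e^{-h\Omega(ab)}\big),\qquad\Omega(0)=1.\tag{8}$$
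The coordinate change and $\Omega$ are bounded, uniformly in $h$, on a fixed complex neighbourhood [8,12]. The linear part of the change tends to $a=(v+\theta)/\sqrt2$, $b=(v-\theta)/\sqrt2$.

We recall why the bounds are uniform. After diagonalization, the non-linear part of $T$ is $h(P_1,P_2)$, with $P_i$ odd, of order three and uniformly bounded. Take the formal conjugacy $(\phi,\psi)$ to (8) in which $\phi$ has no terms $a(ab)^l$ and $\psi$ no terms $b(ab)^l$ with $l\ge1$ [12]. Let a subscript $n$ select the monomials $a^ib^j$ with $i-j=n$. Then
$$(e^{nh\Omega}-e^h)\,\phi_n=h\,[P_1(\phi,\psi)]_n,$$
and similarly for $\psi$. The case $n=1$ determines $\Omega$.

Use the norm $\sum|c_{ij}|r^{i+j}$. If $\|\Omega-1\|\le1/4$, a geometric series gives $\|(e^{nh\Omega}-e^h)^{-1}\|\le C/h$ for $n\ne1$. The factors of $h$ cancel. Induction on the degree then gives $\|\phi-a\|,\|\psi-b\|\le Cr^3$ and $\|\Omega-1\|\le Cr^2$ for a small fixed $r$. The Jacobian of the conjugacy is invariant, hence a function of $ab$. It is removed by rescaling both coordinates by a function of $ab$.

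Now define an energy and two time variables,
$$E=\int_0^{ab}\Omega(z)\,dz,\qquad t_u=\frac{\ln|a|}{\Omega},\qquad t_s=-\frac{\ln|b|}{\Omega}.$$
Both $(t_u,E)$ and $(t_s,E)$ are canonical pairs, and $T$ adds $h$ to either time.

*Along the loop.* By Montel's theorem, the parametrized unstable axis converges as $h\to0$ to the pendulum separatrix $\theta=4\arctan(e^t/\sqrt{32})$, with $a=e^t$. The same holds for the stable axis. The separatrix is analytic for $|\operatorname{Im}t|<\pi/2$ and returns along the stable axis with $b=32e^{-t}$.

Consider complex orbits that start with $\operatorname{Re}t_u$ in a fixed interval, $|\operatorname{Im}t_u|\le\pi/3$, and $|E|$ below a small constant. By Gronwall's inequality they follow the separatrix and re-enter the chart after $O(1/h)$ steps, with $\operatorname{Re}b$ bounded below. Subtracting the elapsed time gives a bounded, analytic, area-preserving transition map $(t_u,E)\mapsto(t_s,E')$. It commutes with translation by $h$.

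Thus $E'-E$ and $t_s-t_u$ are $h$-periodic and bounded in the strip. Their $j$-th Fourier coefficients are $O(q^{|j|})$, where $q=e^{-2\pi^2/(3h)}$.

The integral $\int_0^h(E'-E)\,(\partial t_s/\partial t_u)\,dt_u$ is independent of $E$ by area preservation. At $E=0$ it is the net flux across the separatrix, which vanishes for the SM. Hence the mean of $E'-E$ is $O(q^2/h)$. At $E=0$ we obtain
$$E'=\varepsilon\sin x+O(q^2/h),\qquad x=2\pi t_u/h+\text{const},$$
with some amplitude $\varepsilon\ge0$.

Gelfreich's theorem [9] determines $\varepsilon$. Parametrize the stable and unstable manifolds so that $T$ adds $h$ to the parameter. At the primary homoclinic point, their tangent vectors span in the $(\theta,p)$ plane the area
$$\omega=4\pi\omega_0h^{-2}e^{-\pi^2/h}\,(1+O(h^2)),\qquad\omega_0\approx1118.8 .$$
In our coordinates this point has $E'=0$ and $|\partial E'/\partial t_u|=\omega/h$. Since $q^2/h\ll\omega$, it follows that
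$$\varepsilon\simeq2\omega_0h^{-2}e^{-\pi^2/h}.\tag{9}$$

Put $y=E/\varepsilon$ and $\Lambda=2\pi/h$. Near the saddle $t_u=t_s+\ln|ab|/\Omega$. The map $F$ from one loop to the next is therefore
$$y'=y+\sin x+r_1(x,y),\qquad x'=x+\Phi(y')+r_2(x,y)\pmod{2\pi}.\tag{10}$$
Here $\Phi(y)=\text{const}+\Lambda\ln|ab|/\Omega(ab)$, evaluated at $E=\varepsilon y$. Uniformly for $0<|y|\le1/h$,
$$\Phi'(y)=(1+o(1))\,\Lambda/y,\qquad|\Phi''(y)|\le2\Lambda/y^2 .$$

The Fourier bounds give $r_1=O\big(q|y|+q^2/(h\varepsilon)\big)$ and $r_2=O\big((q+\varepsilon|y|)/h\big)$ on a complex neighbourhood of this region. By Cauchy's estimates, both are $O(e^{-3/h})$ together with their first two derivatives.

By inversion symmetry, the same $F$ describes both loops. After loop $j$ the sign of $b$ is $\sigma^{(j)}$, and the sign of $a$ selects the next loop. Since $y$ has the sign of $ab$,
$$\sigma^{(j+1)}=\sigma^{(j)}\operatorname{sgn}y_{j+1}.\tag{11}$$

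### B. Symbolic dynamics and laminar lengths

Fix $n\le h^{-2/5}$ and put $\kappa=hn$. Call a graph $y=g(x)$ over $(0,2\pi)$ *flat* if $|g'|\le\kappa$ and $|g''|\le1$. Let $\nu_g$ be the measure $dx/2\pi$ on this graph.

*The initial ensemble.* Up to an exponentially small relative area, $\mathfrak C$ is a parallelogram in the $(a,b)$ plane. It has a vertex at the origin and lies in the cone $|b|\le2a$. By (9), $|y|\le Ch^2$ on it.

Decompose it into rays from the origin, which carry the weight $a\,da$. Along a ray, one period of $x$ changes $\ln a$ by $(1+o(1))h$. Each complete period is therefore a flat graph, and its density in $x$ is constant up to a factor $1+O(h)$. The one incomplete period has relative weight $O(h)$. Apart from a mass $O(h)$, the ensemble is thus a mixture of measures $\nu_g$ with $|g|\le Ch^2$.

*One step.* Let $g$ be flat with $\sup|g|\le n$, and put
$$\eta=\sqrt{h\,(2+\sup|g|)},\qquad\text{so that}\quad\kappa\ll\eta\ll1.$$
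Write $F(x,g(x))=(X(x),U(x))$, with $X$ real valued. Where $|\cos x|>\eta$ we have $U'=(1+o(1))\cos x$. The set $\{|\cos x|>\eta,\ U\ne0\}$ therefore consists of at most six intervals. On them, (10) gives
$$X'=(1+o(1))\frac{\Lambda\cos x}{U},\qquad|X'|\ge\frac\pi\eta,\qquad\frac{|X''|}{X'^2}\le\frac{C\eta^2}{\cos^2x}.\tag{12}$$

Cut these intervals at the points where $X\in2\pi\mathbb Z$. At most twelve pieces are incomplete, and each has length at most $2\eta$. A complete piece $I$ is mapped onto a graph $g_I=U\circ X^{-1}$ of constant sign. This graph is flat, because
$$|g_I'|\le h|U|/\pi\le\kappa,\qquad|g_I''|\le C(\eta^2+\kappa)\le1 .$$

Put $w_I=\inf_I1/|X'|$. Then $0\le|I|/2\pi-w_I\le\int_I|X''|/X'^2\,dx$, and by (12) these integrals sum to at most $C\eta$. Hence
$$F_*\nu_g\ge\sum_Iw_I\,\nu_{g_I},\qquad\sum_Iw_I\ge1-C\eta.\tag{13}$$

*Coupling to the random walk.* In each $I$ choose a subinterval of length $2\pi w_I$. Draw $g_0$ from the initial mixture, and stop at once with the missing probability $O(h)$. Given $g_j$, set $g_{j+1}=g_I$ if $\xi_{j+1}$ falls in the subinterval of $I$. Stop if it falls in none.

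Iterating (13) shows that the true probability of any word $(\operatorname{sgn}y_1,\dots,\operatorname{sgn}y_n)$ is at least the probability that this chain survives and produces that word.

The function $g_{j+1}$ takes the value $U(\xi_{j+1})$ and varies by at most $2\pi\kappa$. While the chain survives, therefore,
$$\sup_x|g_j(x)-S_j|\le C(j+1)\kappa=o(1).$$
By (13), the probability of stopping within $n$ steps is at most
$$C\sum_{j<n}\Big\langle\sqrt{h(3+|S_j|)}\Big\rangle\le C\sqrt h\,n^{5/4}.$$

If $|S_j|>C'j\kappa$ with a suitable $C'$, then $g_j$ has the sign of $S_j$ and $|g_j|\ge h$. The characteristic function of $\sin\xi$ has an integrable cube, so by the local limit theorem $S_j$ has density at most $C/\sqrt j$ for $j\ge3$. For $j=1,2$ we use that $\sin\xi$ falls in an interval of length $d$ with probability at most $C\sqrt d$. Thus
$$\sum_{j=1}^n\operatorname{Prob}(|S_j|\le C'j\kappa)\le C\big(\sqrt{hn}+hn^{5/2}\big)\le C\sqrt h\,n^{5/4}.$$
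Together with (11), this proves the total variation bound in (a). It also shows that $h\le|y_j|\le1/h$ for all $1\le j\le n$, outside a set of probability $C\sqrt h\,n^{5/4}$.

Let $K_j$ be the number of negative terms among $S_1,\dots,S_j$. For symmetric, continuously distributed steps, Sparre Andersen's theorem [13] states that $\operatorname{Prob}(K_j=l)=u_lu_{j-l}$. The case $l=0$ gives (4).

The theorem also determines the mean symbol of the walk, $M_j=\langle(-1)^{K_j}\rangle$. Its generating function is
$$\sum_jM_jz^j=(1+z)^{-1/2}(1-z)^{-1/2}=(1-z^2)^{-1/2},$$
and so
$$M_{2i}=u_i,\qquad M_{2i+1}=0.\tag{14}$$

### C. Cross-correlations

We first convert loops into iterations. An excursion outside the saddle chart takes $O(1/h)$ steps. If $h\le|y|\le1/h$, then (8) and (9) show that a passage through the chart takes
$$h^{-1}\big(|\ln|\varepsilon y||+O(1)\big)=\Theta\,\big(1+O(h|\ln h|)\big)$$
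steps. Apart from $O(1/h)$ steps around the midpoint $|a|=|b|$, the sign of $v$ equals the old symbol before the midpoint and the new symbol after it.

Outside a set of probability $O(h)$, the initial value of $a$ lies between $he^{-\pi^2/(2h)}$ and $2e^{-\pi^2/(2h)}$. The orbit therefore starts half a passage before its first excursion, to the same accuracy.

Apply subsection B with $\lceil J\rceil+1$ loops. Outside an event of probability $C\sqrt hJ^{5/4}$,
$$p_n=\pi-\pi\,\sigma^{(\lfloor n/\Theta\rfloor)}+O(h)\tag{15}$$
for all $n<N$ farther than $CJ\Theta h|\ln h|$ from a multiple of $\Theta$. Consequently $\mu_n=\pi-\pi M_{\lfloor n/\Theta\rfloor}+d_n$, where
$$\frac1N\sum_{n<N}d_n^2\le Ch\big(J^{5/2}+J|\ln h|\big),\qquad\frac1N\sum_{n<N}M_{\lfloor n/\Theta\rfloor}^2\le\frac{C\ln J}{J}.$$

By the Cauchy–Schwarz inequality, dropping $d_n$ in (3) changes $J\,LC_p$ by $O(\sqrt hJ^{7/4}|\ln h|)$. This tends to zero for $J\le k^{-1/8}$. With $M(t)=M_{\lfloor t\rfloor}$ we obtain
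$$\frac{J\,LC_p}{\pi^2}=\frac1{1-s}\int_0^{J-\tau}\!M(t)M(t+\tau)\,dt-\frac1{J(1-s)^2}\int_0^{J-\tau}\!M\,dt\int_\tau^J\!M\,dt+o(1).\tag{16}$$

Let $\chi(t)$ equal $1$ when $\lfloor t\rfloor$ is even and $0$ otherwise. Equation (14) and Stirling's formula give
$$M(t)=\chi(t)\sqrt{\frac2{\pi t}}+O\Big(\frac1{\sqrt t\,(1+t)}\Big),\qquad\int_0^tM=\sqrt{\frac{2t}\pi}+O(1).$$

The periodic function $\chi(t)\chi(t+\tau)$ has mean $w(\tau)/2$. It is integrated against the decreasing weight $[t(t+\tau)]^{-1/2}$, so replacing it by its mean costs $O(\tau^{-1/2})$. The remainder in $M$ contributes an error of the same order. Hence
$$\int_0^{J-\tau}\!M(t)M(t+\tau)\,dt=\frac{2w(\tau)}\pi\ln\frac{1+\sqrt{1-s}}{\sqrt s}+O(\tau^{-1/2}).$$
Substitution into (16), with $1/J=\pi^2/(kN)$, proves (5).

### D. Auto-correlations and single pairs

By (a), $\langle\sigma^{(i)}\sigma^{(j)}\rangle$ equals the mean of $\prod_{l=i+1}^j\operatorname{sgn}S_l$ up to $o(1)$. Let $i$ and $j-i$ be of order $J$. By Donsker's theorem and Lévy's arcsine law, the walk stays positive on $(i,j]$ with probability $R(i,j)/\pi+o(1)$. It stays negative with the same probability.

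The remaining paths contribute $o(1)$. To see this, stop at the first sign change in $(i,j]$, where $|S|\le1$, and group the later steps in pairs. Call a pair critical if exchanging its two steps changes the sign of the intermediate position.

By recurrence, a critical pair occurs within $n_0$ steps with probability tending to one as $n_0\to\infty$, uniformly in the starting point in $[-1,1]$. Exchanging the first critical pair preserves probability and reverses the product. Finally, the sign change occurs within $n_0$ steps of $j$ with probability at most $\operatorname{Prob}(|S_j|\le n_0+1)$, which tends to zero for fixed $n_0$.

Put $e_n=(-1)^{\lfloor n/\Theta\rfloor}$. Using (15) we find
$$\mathcal K(n,n'):=\langle(p_n-\pi)(p_{n'}-\pi)\rangle=\pi\,(1+e_ne_{n'})\,R(n,n')+o(1).\tag{17}$$
The error tends to zero in mean absolute value, both over all pairs and along $n'=n+m$. The local average of $1+e_ne_{n+m}$ is $2w(\tau)$, and
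$$\int_0^{1-s}R(t,t+s)\,dt=\arccos\sqrt s-\sqrt{s(1-s)}.$$
This gives (6).

For a single pair, independence gives $\langle C_{12}^2\rangle=L^{-2}\operatorname{tr}(\Pi\mathcal K\Pi\mathcal K_m)$. Here $\Pi$ projects onto sequences of zero mean and $\mathcal K_m(n,n')=\mathcal K(n+m,n'+m)$.

The kernel $R$ is the arcsine of the normalized Brownian covariance. It is strictly positive definite, because that covariance is and the arcsine series has non-negative coefficients. The kernel $e_ne_{n'}R$ is also positive, so dropping it can only lower the trace. What remains converges to the trace of a product of two strictly positive integral operators, which is positive. This completes the proof of Theorem 1.

Individual pairs thus have cross-correlations of order one in mean square, while their ensemble mean is of order $1/J$.

## IV. Intermittency and cross-correlations for arbitrary non-linearity

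Now fix any $k>0$. Let $Z$ be any measurable set invariant under $T$ and under the inversion, for example the chaotic domain of a zone. Our ensemble is uniform on the starting points of the laminar phases with $\sigma=1$,
$$A=\{\sigma=1,\ \sigma\circ T^{-1}=-1\}\cap Z,$$
and we assume $|A|>0$. Let $\ell$ be the duration of the phase in iterations, and let $\bar\sigma$ be the time average of $\sigma$ along the orbit. If $Z$ is ergodic, then $\bar\sigma=0$.

**Theorem 2.**

**(a)** *The mean laminar length satisfies $\langle\ell\rangle\le|Z|/(2|A|)<\infty$.*

**(b)** *Either $N\,LC_\sigma(0)\to\infty$ as $N\to\infty$, or the finite limit $G(m)=\lim_{N\to\infty}N\,LC_\sigma(m)$ exists for every $m\ge0$.*

**(c)** *If $G$ exists and is absolutely summable, then*
$$G(0)+2\sum_{m\ge1}G(m)=\tfrac14\big\langle(1-\bar\sigma)\,\ell\big\rangle^2.\tag{18}$$

**(d)** *If $G$ exists and $G(m)=O(m^{-\gamma})$ with $1<\gamma<2$, then*
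$$\big\langle(1-\bar\sigma)^2\,\mathbf 1_{\ell>n}\big\rangle=O(n^{-\gamma}).\tag{19}$$

For $\bar\sigma=0$, the sum in (18) is $\langle\ell\rangle^2/4$ and the left side of (19) is the survival probability. A laminar length distribution with tail $\ell^{-\alpha}$, $2<\alpha<3$, then excludes every bound $G(m)=O(m^{-\gamma})$ with $\gamma>\alpha-1$.

### A. Mean laminar length and mean signal

The sets $T^j(A\cap\{\ell>j\})$, $j\ge0$, are disjoint subsets of $Z\cap\{\sigma=1\}$. Summing their areas proves (a). This is Kac's argument [14].

The same conclusion holds for the histogram of [6], which pools the phases of trajectories started in a cell. The evolved density never exceeds the inverse area of the cell, so the pooled starting points have a bounded density as $N\to\infty$. A phase also contains no more loops than iterations. The exponent $1.85$ can therefore describe only a finite range of lengths.

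Next put
$$c_n=\int_Z(\sigma-\bar\sigma)\,\big((\sigma-\bar\sigma)\circ T^n\big)=\int e^{in\varphi}\,d\nu(\varphi).$$
The spectral measure $\nu$ is positive, and by the mean ergodic theorem it has no atom at $\varphi=0$. The disjoint sets above cover almost all of $Z\cap\{\sigma=1,\ \bar\sigma<1\}$. Hence
$$c_0=2\int_{Z\cap\{\sigma=1\}}(1-\bar\sigma)=2|A|\,\langle(1-\bar\sigma)\ell\rangle.\tag{20}$$
This number is positive, because $\sigma$ is not invariant on $Z$.

On $Z$, the function $\sigma-\sigma\circ T^{-1}$ equals $2$ on $A$, equals $-2$ on the inverted copy of $A$, and vanishes elsewhere. Integrating it against $\sigma\circ T^n$ gives the discrete form of McFadden's relation [11],
$$4|A|\,\mu_n=c_n-c_{n+1}.\tag{21}$$

The partial sums of $\mu_n$ are therefore bounded, and the second term of (3) is $O(N^{-2})$. If $\sum\mu_n^2=\infty$, the first alternative in (b) holds. Otherwise $G(m)=\sum_{n\ge0}\mu_n\mu_{n+m}$. This proves (b).

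### B. Sum rule and laminar tail

The function $\hat\mu(z)=\sum\mu_nz^n$ now belongs to the Hardy space $H^2$ of the disc [15], and the $G(|m|)$ are the Fourier coefficients of $|\hat\mu|^2$. Cross-correlations thus determine only the modulus of $\hat\mu$ on the circle. For a general signal this would not control the decay of $\mu_n$. We recover the missing information from the positivity of $\nu$.

Define
$$H(z)=c_0+2\sum_{n\ge1}c_nz^n=\int\frac{1+ze^{i\varphi}}{1-ze^{i\varphi}}\,d\nu,\qquad\zeta=\frac{1-z}{1+z}.$$
Both have positive real part in the disc. Equation (21) becomes
$$f:=\frac{8|A|}{c_0}\,\frac{z\,\hat\mu(z)}{1+z}=1-\frac{\zeta H}{c_0}.\tag{22}$$
Since $\nu$ has no atom at $0$, dominated convergence gives $\zeta H\to0$ as $\zeta\to0$ with $|\arg\zeta|\le\pi/4$. In that sector, therefore, $f\to1$.

*Proof of (c).* If $G$ is absolutely summable, the boundary modulus of $f$ agrees almost everywhere near $z=1$ with a continuous function. Its value $\rho$ at $z=1$ satisfies
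$$\rho^2=\frac{16|A|^2}{c_0^2}\sum_{m\in\mathbb Z}G(|m|).$$
The function $\ln(\zeta H)$ has imaginary part bounded by $\pi$, so it lies in $H^2$. Hence $\ln|\zeta H|$ is the Poisson integral of its boundary values.

Suppose $\rho\ne1$. By (22), these boundary values are bounded below on an arc around $z=1$. This contradicts $\zeta H\to0$ along the radius. So $\rho=1$, and (20) gives (18).

*Proof of (d).* Regard $f$ as a function of $\zeta$ in the right half-plane. The decay of $G$ and $\rho=1$ give
$$|f|=1+O(|\zeta|^{\gamma-1})\tag{23}$$
almost everywhere on the imaginary axis near $0$. The Poisson representation of $\hat\mu$ gives $\limsup_{\zeta\to0}|f|\le1$. We claim that $|f|\to1$ as $\zeta\to0$ from all directions.

Consider a small sector $\pi/4<\arg\zeta<\pi/2$, $|\zeta|<r$. By (22), $-\pi/4<\arg(1-f)<\pi$ there. So $f$ stays a fixed distance from the point $f_0=1-\tfrac12e^{-i\pi/3}$, which lies inside the unit disc. The function
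$$B=\ln\left|\frac{f-f_0}{1-\overline{f_0}\,f}\right|$$
is therefore bounded and harmonic in the sector.

On both straight sides $|f|\to1$ at the vertex, so the boundary values of $B$ tend to zero there. A bounded harmonic function is the Poisson integral of its boundary values. Hence $B\to0$, and $|f|\to1$ within the sector. Complex conjugation covers the opposite sector, which proves the claim.

It follows that $\ln|f|$ is bounded and harmonic in a small half-disc. Since $0<\gamma-1<1$, the harmonic function $\operatorname{Re}\zeta^{\gamma-1}$ is comparable to $|\zeta|^{\gamma-1}$ there. The maximum principle and (23) give $\ln|f|=O(|\zeta|^{\gamma-1})$.

For real $\zeta$ the function $f$ is real and tends to $1$, so $\zeta H=O(\zeta^{\gamma-1})$. In particular,
$$H(1-1/n)=O(n^{2-\gamma}).$$
Comparing the Fejér and Poisson kernels yields
$$\int_Z\Big[\sum_{j<n}(\sigma-\bar\sigma)\circ T^j\Big]^2=\int\Big|\sum_{j<n}e^{ij\varphi}\Big|^2d\nu\le5n\,H(1-1/n)=O(n^{3-\gamma}).\tag{24}$$

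On each of the $n$ disjoint sets $T^j(A\cap\{\ell\ge2n\})$, $0\le j<n$, the square bracket equals $n(1-\bar\sigma)$. The left side of (24) is therefore at least $n^3|A|\,\langle(1-\bar\sigma)^2\mathbf 1_{\ell\ge2n}\rangle$. This proves (19).

We add two remarks. First, the derivation of (24) applies to any bounded odd observable $Q$, if the ensemble has density proportional to the positive part of $Q-Q\circ T^{-1}$ on $Z$. Take $Q=\pi-p$, and suppose that $Z$ is ergodic and stays away from $p=\pi$. Then a decay $O(m^{-\gamma})$ of the momentum cross-correlations in that ensemble implies (19) as well.

Second, the proof uses only invariance of the measure and the symmetry, and in this generality the exponent in (d) is optimal. Consider independent phase lengths with $\operatorname{Prob}(\ell>n)\asymp n^{-\gamma}$, where $\ell=1$ and $\ell=2$ both occur. Then
$$\hat\mu(z)=\frac{\sum_n\operatorname{Prob}(\ell>n)\,z^n}{1+\langle z^\ell\rangle}.$$
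The denominator has no zero in the closed disc. By Wiener's lemma for sequences of order $n^{-\gamma}$ [16], its reciprocal has coefficients $O(n^{-\gamma})$. Hence $\mu_n=O(n^{-\gamma})$ and $G(m)=O(m^{-\gamma})$.

## V. Concluding remarks

We have derived long-range cross-correlations between non-interacting particles directly from the Standard Map. At small $k$ the energy performs a random walk across the separatrix, and the direction of motion is the product of the signs of that walk. The mean signal decays as $n^{-1/2}$, which produces the logarithmic law (5). Auto-correlations in this regime are also long-ranged, although a logarithmic cross-correlation was seen together with an exponential auto-correlation at the parameters of [6].

At fixed $k$, area preservation rules out a divergent mean laminar length. Theorem 2 replaces that criterion by one that a Hamiltonian system can satisfy: the tail of the laminar lengths limits the decay of the cross-correlations, and their mean fixes the sum.

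The two theorems differ in scope. Theorem 1 is unconditional but asymptotic. It covers up to $k^{-1/8}$ loops and does not apply to the parameters simulated in [6]. The random-phase heuristic suggests that the $n^{-1/2}$ law extends to about $1/k$ loops, which we have not proved. Theorem 2 does apply for $0.6<k\le1.2$, but as an implication, and it does not establish that the laminar tail there is a power law.

## References

[1] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[2] C. F. F. Karney, Physica D **8**, 360 (1983).

[3] B. V. Chirikov and D. L. Shepelyansky, Physica D **13**, 395 (1984).

[4] G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. **100**, 184101 (2008).

[5] F. K. Diakonos, A. K. Karlis and P. Schmelcher, Europhys. Lett. **105**, 26004 (2014); arXiv:1303.3577.

[6] G. Datseris, F. K. Diakonos and P. Schmelcher, *Effective intermittency and cross-correlations in the Standard Map*, arXiv:1504.05081.

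[7] G. N. Piftankin and D. V. Treschev, Russian Math. Surveys **62**, 219 (2007).

[8] E. Fontich and C. Simó, Ergodic Theory Dynam. Systems **10**, 295 (1990).

[9] V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999). The asymptotic formula was found by V. F. Lazutkin.

[10] A. Blumenthal, J. De Simoi and K. Zhang, *Diffusion limit for a slow-fast standard map*, arXiv:1806.06398.

[11] J. A. McFadden, IRE Trans. Inf. Theory **4**, 14 (1958). For independent switching times see also H. Bengtsson and K. Podgórski, arXiv:2409.05641.

[12] J. Moser, Commun. Pure Appl. Math. **9**, 673 (1956); C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971).

[13] E. Sparre Andersen, Math. Scand. **1**, 263 (1953); W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XII.8.

[14] M. Kac, Bull. Amer. Math. Soc. **53**, 1002 (1947).

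[15] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).

[16] J. B. G. Frenk, *On Banach Algebras, Renewal Measures and Regenerative Processes*, CWI Tract 38 (1987).
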